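\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{property}[theorem]{Property}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{{\cal C}}

\begin{document}
\begin{center}
{\LARGE Khovanov homology: torsion by telescoping}

\vspace{.2in}
Claude. Autonomous unpublished manuscript

\vspace{.2in}
\begin{minipage}{4.5in}\footnotesize
\textsc{Abstract.}
We give a short proof of the theorem of Asaeda and Przytycki on
$\Z_2$-torsion in the Khovanov homology of $+$-adequate and $-$-adequate
diagrams. One telescoping sum and one parity count handle odd and even cycles
together, and produce a direct summand $\Z_2$ in the required bidegree.
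The same sum removes the hypothesis of a singular edge, as Przytycki and
Sazdanovi\'c did by other means. We deduce Shumakovitch's classification of
alternating links with torsion free Khovanov homology.
\end{minipage}
\end{center}

\section*{Introduction}

Shumakovitch conjectured that the only links with torsion free Khovanov
homology are connected and split sums of trivial knots and Hopf links, and he
proved this for alternating links \cite{Sh}. The main theorem of Asaeda and
Przytycki \cite{AP} settles a large class of further cases. If the graph of
an extreme Kauffman state has no loops, and contains either an odd cycle or an
even cycle with a singular edge, then a specified Khovanov group has
$\Z_2$-torsion.\footnote{These are Theorems 2.2 and 3.2 and Corollary 3.3 of
\cite{AP}; they are restated in Corollary \ref{AP} below. The results of
\cite{AP} on thickness are not considered here.}
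Their proof treats the two cases separately. In each, a group of the $(2,n)$
torus link is computed from a presentation matrix, and that matrix is then
located as a block in the matrix of the whole diagram.
We prove both cases at once, without computing any group. The torsion class
involves only the crossings of the given cycle, and it is detected over a
single Kauffman state. We take for granted only the construction and
invariance of Khovanov homology and, in Section 4, elementary facts about
Tait graphs.

The first section fixes conventions and recalls the duality between a diagram
and its mirror image.

The second section contains the whole proof of the theorem of Asaeda and
Przytycki, followed by a comparison with earlier arguments.

The third section shows that the singular edge is unnecessary.

The fourth section applies this to alternating links. Neither flypes nor
Menasco's theorem on prime decomposition, both used in \cite{AP}, are needed.

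The fifth section recalls why sums of Hopf links have no torsion, which
completes the classification.

\section{Conventions for Khovanov homology}

We use Viro's version \cite{Vi} of Khovanov's complex \cite{Kh-1}, with the
gradings and signs of \cite{AP}. Throughout, $D$ is an unoriented link
diagram, not necessarily connected, with $N$ ordered crossings.

\begin{definition}[States and their graphs]
A Kauffman state $s$ puts a positive or a negative marker at each crossing.
Smoothing $D$ along the markers gives $|s|$ circles. These circles are the
vertices of a graph $G_s(D)$, in which each crossing is an edge between the
circles it touches. We write $s_+$ and $s_-$ for the states whose markers are
all positive and all negative. We call $D$ $\pm$-adequate if $G_{s_\pm}(D)$
has no loops.
\end{definition}

A cycle of a graph is a simple closed path, identified with its set of edges.
Two edges are parallel if they have the same endpoints, and an edge is
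singular if no other edge is parallel to it. By $G/F$ we mean the graph $G$
with the edges of $F$ contracted.

\begin{definition}[The chain complex]\label{complex}
An enhanced state $S$ over $s$ is a choice of sign for each circle of $s$.
Let $\sigma$ be the sum of the signs of the markers and $\tau$ the sum of the
signs of the circles. The bidegree of $S$ is $(i,j)=(\sigma,\sigma+2\tau)$,
and the enhanced states of this bidegree form a basis of the free abelian
group $\C_{i,j}(D)$.

The differential $d:\C_{i,j}(D)\to\C_{i-2,j}(D)$ takes $S$ to a sum over the
crossings $e$ at which $S$ has a positive marker. That marker is made
negative, which merges two circles or splits one, according to the rules
$$(-,-)\mapsto(-),\qquad (+,-),\,(-,+)\mapsto(+),\qquad (+,+)\mapsto 0,$$
$$(-)\mapsto(+,-)+(-,+),\qquad (+)\mapsto(+,+).$$
Other circles keep their signs. The result is multiplied by $(-1)^t$, where
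$t$ counts the negative markers at crossings later than $e$. The homology is
denoted by $H_{i,j}(D)$ and its torsion subgroup by $T_{i,j}(D)$.
\end{definition}

These groups do not depend on the order of the crossings and, up to a shift of
bidegree, depend only on the link \cite{Kh-1,Vi}.

\begin{property}[Duality \cite{Kh-1}]\label{dual}
If $\bar D$ is the mirror image of $D$, then
$T_{i,j}(D)\cong T_{-i-2,-j}(\bar D)$.
\end{property}
\begin{proof}
Reversing the signs of all markers and circles matches the bases of
$\C_{i,j}(D)$ and $\C_{-i,-j}(\bar D)$, and transposes the rules
above.\footnote{The factors $(-1)^t$ for $D$ and $\bar D$ differ by
$(-1)^{r(e)}$, where $r(e)$ is the number of crossings later than $e$.
To make them agree, multiply each basis element for $D$ by the product of
$(-1)^{r(e)}$ over its positive markers.}
Now $T_{i,j}(D)$ is the torsion of the cokernel of
$d:\C_{i+2,j}(D)\to\C_{i,j}(D)$, and an integer matrix has the same nonzero
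invariant factors as its transpose.
\end{proof}

\section{Diagrams with an odd or an even cycle}

Let $G=G_{s_-}(D)$. For a set $F$ of edges, let $s_F$ be the state whose
markers are positive exactly on $F$. Suppose that $F$ is a forest. As we pass
from $s_-$ to $s_F$, each change of marker merges two circles, so the circles
of $s_F$ are the $|s_-|-|F|$ vertices of $G/F$. We need two kinds of enhanced
states over $s_F$:
\begin{center}
$S_F$, with no positive circle; \qquad
$S_F^u$, whose only positive circle is $u$.
\end{center}
A vertex of $G$ and its image in $G/F$ are denoted by the same letter.
Given $k\geq0$, put
$$i=-N+2k,\qquad j=-N-2|s_-|+4k+4 .$$
Then $S_F^u\in\C_{i,j}(D)$ when $|F|=k$, and $S_F\in\C_{i+2,j}(D)$ when
$|F|=k+1$.

Of the rules in Definition \ref{complex}, we use only the splitting of a
negative circle. If an edge $e$ joins distinct vertices $a,b$ of $G/F$, this
rule says that
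\begin{equation}\label{split}
\text{the part of } d(S_{F\cup e}) \text{ over } s_F
\text{ is }\ (-1)^t\,(S_F^a+S_F^b),
\end{equation}
where $t$ counts the edges outside $F$ which are later than $e$.

\begin{lemma}\label{telescope}
Let $P$ be a cycle of $G$ of length $k+m$, where $m\geq3$ is odd, and let $v$
be a vertex of $P$. Put the edges of $P$ last in the ordering, in the order in
which they are met on going around $P$ from $v$. Then the chains
$$w=\sum_{F\subset P,\ |F|=k+1}S_F,\qquad\quad
z=\sum_{F\subset P,\ |F|=k}S_F^v$$
satisfy $dw=2z$. Consequently $dz=0$, and $2[z]=0$ in $H_{i,j}(D)$.
\end{lemma}
\begin{proof}
Proper subsets of $P$ are forests, so $w$ and $z$ are defined. Every term of
$dw$ lies over some $s_F$ with $F\subset P$ and $|F|=k$. Fix such an $F$.
The remaining edges $e_1<\dots<e_m$ of $P$ form a cycle in $G/F$, with
consecutive vertices $v=u_0,u_1,\dots,u_m=v$. By (\ref{split}), the part of
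$dw$ over $s_F$ is
$$\sum_{r=1}^m(-1)^{m-r}\,(S_F^{u_{r-1}}+S_F^{u_r})
=S_F^{u_0}+S_F^{u_m}=2S_F^v .$$
Thus $dw=2z$. Since $d^2=0$ and the chain groups are free, $dz=0$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be $G_{s_-}(D)$ or $G_{s_+}(D)$. Suppose that $G$ has a cycle $P$ and
a set $K\subset P$ of $k$ edges such that $|P|-k$ is odd and $G/K$ has no
loops. Then $\Z_2$ is a direct summand of
\begin{enumerate}
\item[$(-)$] $H_{-N+2k,\,-N-2|s_-|+4k+4}(D)$, if $G=G_{s_-}(D)$;
\item[$(+)$] $H_{N-2k-2,\,N+2|s_+|-4k-4}(D)$, if $G=G_{s_+}(D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(-)$ As $P/K$ is not a loop, $|P|-k\geq3$, and Lemma \ref{telescope} gives a
class $[z]$ with $2[z]=0$. Let $\varepsilon:\C_{i,j}(D)\to\Z_2$ be the sum,
modulo $2$, of the coefficients of the enhanced states over $s_K$. Then
$\varepsilon(z)=1$.

Suppose that the boundary of an enhanced state $S\in\C_{i+2,j}(D)$ has a term
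over $s_K$. Then $S$ lies over $s_{K\cup e}$ for some $e\notin K$. Since $e$ is
not a loop of $G/K$, the set $K\cup e$ is a forest, and the value of $j$
forces $S=S_{K\cup e}$. By (\ref{split}), $dS$ has exactly two terms over
$s_K$. Hence $\varepsilon$ vanishes on boundaries. It induces a homomorphism
$H_{i,j}(D)\to\Z_2$, which is split by $1\mapsto[z]$.

$(+)$ Apply $(-)$ to $\bar D$, for which $G_{s_-}(\bar D)=G_{s_+}(D)$, and use
Property \ref{dual}.
\end{proof}

\begin{corollary}[Asaeda--Przytycki]\label{AP}\
\begin{enumerate}
\item[$(+)$] Let $D$ be $+$-adequate. An odd cycle in $G_{s_+}(D)$ gives a
direct summand $\Z_2$ of $H_{N-2,N+2|s_+|-4}(D)$. An even cycle with a singular
edge gives a direct summand $\Z_2$ of $H_{N-4,N+2|s_+|-8}(D)$.
\item[$(-)$] Let $D$ be $-$-adequate. The same holds for cycles in
$G_{s_-}(D)$, with the groups $H_{-N,-N-2|s_-|+4}(D)$ and
$H_{-N+2,-N-2|s_-|+8}(D)$ respectively.
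\end{enumerate}
\end{corollary}
\begin{proof}
For an odd cycle take $K=\emptyset$. For an even cycle let $K$ consist of the
singular edge; contracting it creates no loop.
\end{proof}

\begin{remark}\rm
The plan of halving a boundary and detecting the half by parity is that of
\cite{AP}; it was carried over to graph cohomology in \cite{HPR}. For
$k=0,1$ our chains are related to those of \cite{AP} by duality:
$\varepsilon$ corresponds to their sum of rows, and $w$ modulo $2$ to their sum
of columns. Their torsion class, however, runs over all crossings of $D$, and
they obtain its nontriviality from the cokernel of an $n\times n$ circulant
matrix or of an $n(n-1)\times\binom n2$ matrix. Here the integral identity
$dw=2z$, which holds whatever the rest of the diagram may be, replaces both
computations and both block decompositions.

The identity itself reflects the differential $2x$ in Khovanov's calculation
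for $(2,n)$ torus links \cite{Kh-1}. D\'{\i}az and Manch\'on
\cite{DM-1,DM-2} use similar sums over subsets, with similar cancellations,
to find torsion arising from families of parallel chords. They detect it by
summing selected coefficients, a device they attribute to Kindred.
\end{remark}

\section{Even cycles without a singular edge}

Lemma \ref{telescope} allows parallel edges in $G$, so to remove the singular
edge from Corollary \ref{AP} we only have to adjust $\varepsilon$.

\begin{theorem}[Przytycki--Sazdanovi\'c \cite{PS}]\label{multi}
The conclusions of Corollary \ref{AP} for even cycles hold for every even
cycle of length at least $4$.
\end{theorem}
\begin{proof}
By duality it is enough to treat $(-)$. Let $P$ be the cycle, and take $z$ from
Lemma \ref{telescope} with $k=1$. Let $B$ consist of one edge of $P$ and all
edges parallel to it. Let $\varepsilon:\C_{i,j}(D)\to\Z_2$ sum the coefficients
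over all the states $s_{\{b\}}$ with $b\in B$. Since $|B\cap P|=1$, we have
$\varepsilon(z)=1$. As before, it remains to show that $\varepsilon(dS)=0$
for every enhanced state $S\in\C_{i+2,j}(D)$. Say $S$ lies over $s_{\{e,f\}}$.

If $e$ and $f$ are not parallel, they form a forest, so $S=S_{\{e,f\}}$.
By (\ref{split}), $dS$ has two terms over each of $s_{\{e\}}$ and $s_{\{f\}}$.

If they are parallel, then $f$ has both ends on one circle of $s_{\{e\}}$, and
changing its marker splits that circle. So $S$ has $|s_-|$ circles, and the
value of $j$ makes exactly one of them positive. Changing the marker of $S$ at
$e$ or at $f$ therefore merges two circles which are not both positive. Thus
$dS$ has one term over each of $s_{\{e\}}$ and $s_{\{f\}}$, and $\varepsilon$
counts both or neither.
\end{proof}

\begin{corollary}\label{long}
If one of the graphs $G_{s_+}(D)$, $G_{s_-}(D)$ has no loops and has a cycle of
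length at least $3$, then $\Z_2$ is a direct summand of $H_{**}(D)$.
\end{corollary}

\begin{example}\rm
The link $8^4_1$ has a diagram for which $G_{s_+}(D)$ is a square with doubled
edges. Here $N=8$ and $|s_+|=4$, so Theorem \ref{multi} gives a summand $\Z_2$
of $H_{4,8}(D)$. This torsion was found by computer in \cite[Section 4]{AP}.
\end{example}

\begin{remark}\rm
The proof in \cite{PS} goes through chromatic graph homology relative to a
spanning tree. It is longer, but it determines the whole torsion subgroup in
this bidegree, which we do not attempt. For knots, Cheng has recently proved
Shumakovitch's conjecture, first in the semi-adequate case \cite{Ch-1} and then
in general \cite{Ch-2}. The general proof uses a spectral sequence to knot
Floer homology, and the theorem obtained there neither covers links nor
specifies a bidegree.
\end{remark}

\section{Torsion for alternating links}

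\begin{theorem}[Shumakovitch; {\cite[Theorem 4.1]{AP}}]\label{alt}
Let $L$ be an alternating link. If $L$ is built from trivial knots and Hopf
links by connected and split sums, then its Khovanov homology is torsion free.
Otherwise its Khovanov homology has $\Z_2$ as a direct summand.
\end{theorem}
\begin{proof}
The first assertion is Corollary \ref{free} below. For the second, assume that
there is no summand $\Z_2$. Choose an alternating diagram $D$ of $L$ without
nugatory crossings. For each connected piece of $D$, the circles of $s_+$ and
of $s_-$ bound the regions of the two checkerboard colours. The two state
graphs of the piece are therefore its Tait graphs $G$ and $G^*$, which are dual
plane graphs. They have no loops, because a loop would be a nugatory crossing.
By Corollary \ref{long}, applied to $D$, every cycle of $G$ or $G^*$ has
length $2$.

It follows that $G$ becomes a tree when parallel edges are identified. Each
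class of parallel edges is then a minimal edge cut of $G$. It is dual to a
cycle of $G^*$, and so has exactly two edges. Hence $G$ is a single vertex, or
all its blocks are $2$-gons. A single vertex is the Tait graph of a circle, a
$2$-gon is that of the Hopf diagram, and a cut vertex exhibits a diagram as a
connected sum. So each piece represents a trivial knot or a connected sum of
Hopf links, and $L$ is the split sum of these.
\end{proof}

\section{Sums of Hopf links}

Let $D_h$ be the two-crossing diagram of the Hopf link. The next statement is
Theorem 6.2 of \cite{AP}. For completeness we include a direct proof, which is
essentially Wehrli's \cite{We} and rests on an observation of Khovanov
\cite[Proposition 3.3]{Kh-2}.

\begin{theorem}\label{hopf}
$H_{i,j}(D\#D_h)\cong H_{i-2,j-4}(D)\oplus H_{i+2,j+4}(D)$ for all $i,j$.
\end{theorem}
\begin{proof}
Let $A=\Z[x]/(x^2)$, and write $1$ and $x$ for the signs $-$ and $+$ of a
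circle. Merging is the multiplication $\mu$ of $A$. Splitting is the map
$\Delta$ with $\Delta(1)=1\otimes x+x\otimes1$ and $\Delta(x)=x\otimes x$.
Letting $A$ act on the circle through a base point makes $\C(D)$ a complex of
$A$-modules. Put base points on $D$ and $D_h$ where the sum is formed. A state
of $D\#D_h$ is a pair of states with their based circles fused, so
$\C(D\#D_h)=\C(D)\otimes_A\C(D_h)$, with $j$ raised by $2$.

The complex $\C(D_h)$, with $A$ acting on the first tensor factors, is
$$A\otimes A\xrightarrow{\ (\mu,\mu)\ }A\oplus A
\xrightarrow{\ (\Delta,-\Delta)\ }A\otimes A .$$
Choose the $A$-bases $\{1\otimes x-x\otimes1,\ 1\otimes1\}$, $\{(1,1),(1,0)\}$
and $\{\Delta(1),\ 1\otimes1\}$. They split the complex into two copies of
$A\xrightarrow{\rm id}A$ and two copies of $A$ with zero differential,
generated in bidegrees $(2,2)$ and $(-2,-6)$. After tensoring with $\C(D)$,
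the first two summands are contractible, and the other two are copies of
$\C(D)$ shifted by $(2,4)$ and $(-2,-4)$.
\end{proof}

\begin{corollary}\label{free}
A link built from trivial knots and Hopf links by connected and split sums has
torsion free Khovanov homology.
\end{corollary}
\begin{proof}
The components of such a link are the vertices of a forest whose edges are the
Hopf summands. Removing leaves one at a time shows that the link arises from a
trivial link by successive connected sums with $D_h$. A diagram without
crossings has $d=0$, so its homology is free, and Theorem \ref{hopf} preserves
freeness.
\end{proof}

\end{document}
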